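# Bounded window mean-payoff games are decidable in dimension two and undecidable in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bounded window problem asks whether a player can ensure that, in every dimension of a weighted game, every loss is recovered within some bounded number of steps. Chatterjee, Doyen, Randour and Raskin proved in 2013 that it has no primitive recursive algorithm, and its decidability was left open. We prove that it is undecidable in dimension three and decidable in dimension two. We obtain the same boundary for total-payoff games. The positive results rest on a new theorem: two-counter parity games that are monotone in one counter have effectively Presburger-definable winning regions, even when their tests contain parameters.

## 1. Introduction

A *k-dimensional game* is a finite directed graph $(V,E)$ without dead ends, with weights $w:E\to\mathbb Z^k$. Each vertex belongs to Eve or to Adam, and its owner chooses the next edge. Let $W\ge1$ bound the absolute values of the weights. For a play, let $S_i(t,t')$ be the sum of the $i$-th weights between positions $t$ and $t'$.

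The window at position $t$ in dimension $i$ is *$\lambda$-bad* if $S_i(t,t+l)<0$ for all $1\le l\le\lambda$. The following objectives for Eve come from [5]. As usual, thresholds are normalised to $0$.

- $\mathrm{Dir}(\lambda)$: no window is $\lambda$-bad.
- $\mathrm{DirBnd}$ (*direct bounded window*): the play is in $\mathrm{Dir}(\lambda)$ for some $\lambda$.
- $\mathrm{Bnd}$ (*bounded window*): some suffix of the play is in $\mathrm{DirBnd}$.
- *Total payoff*: $\liminf_t S_i(0,t)\ge0$ for all $i$, or the same with $\limsup$.

The decision problem is whether Eve has a winning strategy from a given vertex.

### Previous results

Chatterjee, Doyen, Randour and Raskin [5] proved the following.

- Multidimensional window games with a given $\lambda$ are EXPTIME-complete.
- The bounded window problem is in NP ∩ coNP in dimension one.
- It is non-primitive-recursive-hard when the dimension is part of the input.
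- Total-payoff games are decidable in dimension one and undecidable in dimension five.

Decidability of the multidimensional bounded window problem is recorded as open in [3, Section 5.1]. I know of no later resolution, even in dimension two, and of no result on total-payoff games in dimensions two to four.

The closest results on counter games concern safety objectives. Simulation between one-counter nets is decidable and effectively semilinear [2, 6, 7]. One-dimensional energy games on one-counter automata are decidable and have semilinear winning regions [1].

### New results

**Theorem 1.** For each of $\mathrm{DirBnd}$ and $\mathrm{Bnd}$, the decision problem is

- (a) decidable in dimension two;
- (b) $\Sigma^0_1$-complete, hence undecidable, in every fixed dimension $k\ge3$, even with weights in $\{-1,0,1\}$.

**Theorem 2.** Total-payoff games, in both variants, are (a) decidable in dimension two and (b) undecidable in dimension three.

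A *semi-monotone game* has a finite set $Q$ of states, each with an owner and a priority, and configurations $(q,x,y)\in Q\times\mathbb Z^2$. Each of its finitely many transitions changes the state, adds a fixed vector to $(x,y)$, and is guarded by a conjunction of atoms:

- both players may use $x\le a$ and $x\ge a$;
- Eve may use $y\ge a$;
- Adam may use $y\le a$.

Each $a$ is an integer affine expression in integer parameters $\bar a$. A player with no enabled transition loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

**Theorem 3.** Given a semi-monotone game and a state $q$, one can compute a Presburger formula in $(x,y,\bar a)$ that holds exactly when Eve wins from $(q,x,y)$ with parameters $\bar a$.

This extends the result of [1] to parity objectives and to parameters. The parameters are what our proof of Theorem 1(a) needs. We do not determine the complexity of the decidable cases.

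### Method and credit

The starting point is an idea of Bruyère, Hautem and Raskin [4]. They cut a play into *inductively closed* windows and use "close one window in a target set" as a single step inside classical fixed-point algorithms. They compute that step by dynamic programming, for one dimension and a given $\lambda$. We show that in two dimensions a suitable version of the step is Presburger-definable with the bound as a free variable. We can then quantify over the bound.

The undecidability proof combines a challenge gadget in the style of [5] with the budget-counter technique for unreliable counter machines [10]. Section 4 borrows two devices from work on one-counter simulation: comparing a game with its translate through Dickson's lemma [1], and moving a pair of points towards a boundary [8].

We also use Borel determinacy [9], Minsky's results on two-counter machines [11], König's lemma, and the decidability of Presburger arithmetic.

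## 2. Windows and deficits

Define the *deficits* of a play by
$$d_i(0)=0,\qquad d_i(t+1)=\max\bigl(0,\ d_i(t)-S_i(t,t+1)\bigr).$$
By induction, $d_i(t)=\max_{j\le t}(-S_i(j,t))$. So $d_i(t)=0$ means that every earlier window of dimension $i$ has nonnegative sum at $t$. The zeros of $d_i$ therefore cut the play into the inductively closed windows of [4], and the next lemma restates their decomposition lemma.

**Lemma 4.** A play is in $\mathrm{Dir}(\lambda)$ iff no $d_i$ is positive at $\lambda$ consecutive positions. In that case all deficits are at most $\lambda W$.

*Proof.* Suppose $d_i(t)=0$ and $d_i$ is positive at $t+1,\dots,t+\lambda$. Then $S_i(t,t+l)=-d_i(t+l)<0$ for $1\le l\le\lambda$, so the window at $t$ is $\lambda$-bad. Conversely, a $\lambda$-bad window at $t$ gives $d_i(t+l)\ge -S_i(t,t+l)>0$ for those $l$. Finally, a deficit grows by at most $W$ per step. ∎

Let $\mathrm{Rec}$ be the set of plays in which every $d_i$ is bounded and is zero infinitely often. Let $\mathrm{Rec}_B$ consist of those in which, moreover, all deficits are at most $B$.

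**Lemma 5.** From any vertex, the following are equivalent:

1. Eve wins $\mathrm{Dir}(\lambda)$ for some $\lambda$.
2. Eve wins $\mathrm{DirBnd}$.
3. Eve wins $\mathrm{Rec}_B$ for some $B$.
4. Eve wins $\mathrm{Rec}$.

*Proof.* By Lemma 4, (1) implies (2) and (3), and each of these implies (4).

Take a strategy winning $\mathrm{Rec}$. Each consistent play has positions $t<t'$ with the same vertex and deficits, such that every $d_i$ vanishes somewhere in $(t,t']$. Cut each branch of the strategy tree at the first such $t'$. The resulting tree is finite by König's lemma. Identify each leaf with its ancestor at position $t$. This gives a finite graph $H$ that describes a strategy and records the deficits correctly.

Consider a cycle in $H$ and a node $u$ of least depth on it. The cycle enters $u$ through a leaf identified with $u$. A subtree can be entered from outside only through its root, so the cycle contains the whole tree path from $u$ to that leaf. Hence every cycle contains a zero of every $d_i$, and the strategy wins $\mathrm{Dir}(|H|+1)$. ∎

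For $X\subseteq V$, let $G_X$ be the game in which the outgoing edges of each vertex of $X$ are replaced by a loop of weight $(1,\dots,1)$. Let $F(X)\supseteq X$ be the set of vertices from which Eve wins $\mathrm{DirBnd}$ in $G_X$. Let $\mathrm{Win}$ be her winning set for $\mathrm{Bnd}$ in the original game.

**Lemma 6.** If $X\subseteq\mathrm{Win}$, then $F(X)\subseteq\mathrm{Win}$. If $F(X)=X$, then $\mathrm{Win}\subseteq X$. Hence $\mathrm{Win}=F^{|V|}(\emptyset)$.

*Proof.* For the first claim, Eve follows her strategy for $G_X$, and switches to a strategy for $\mathrm{Bnd}$ if the play reaches $X$.

Now let $F(X)=X$, $v\notin X$ and $\lambda\ge1$. By determinacy, Adam has a strategy from $v$ in $G_X$ that violates $\mathrm{Dir}(\lambda+\lambda W)$. We claim that it produces $\lambda$ consecutive positive values of some deficit before any visit to $X$. This is clear if $X$ is never visited. If $X$ is first visited at time $T$ with no such run before $T$, then all $d_i(T)\le\lambda W$. Every run of positive values then has length less than $\lambda+\lambda W$, contradicting Lemma 4.

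So from any vertex outside $X$, Adam can force a finite path outside $X$ that contains a $\lambda$-bad window. He does this successively for $\lambda=1,2,\dots$. The resulting play is not in $\mathrm{Bnd}$. ∎

For each $\lambda$, the objective $\mathrm{Dir}(\lambda)$ gives a finite safety game. By Lemma 5, the problem for $\mathrm{DirBnd}$ is in $\Sigma^0_1$. So is the problem for $\mathrm{Bnd}$, since $v\in\mathrm{Win}$ iff there are sets $X_0=\emptyset,X_1,\dots,X_{|V|}\ni v$ with $X_{j+1}\subseteq F(X_j)$.

## 3. Dimension three

### Proof of Theorem 1(b)

From any two-counter machine one can compute a two-counter machine $M$ whose run from $(\ell_0,0,0)$ halts if the given machine halts, and has unbounded counters otherwise. To do so, add a third counter that counts steps and apply Minsky's encoding $2^a3^b5^c$ [11].

Let $e_1,e_2,e_3$ be the unit vectors. In the game below, an edge labelled $u$ has weight $-u$, so it changes the deficit vector $d$ to $\max(0,d+u)$. Unlabelled edges have $u=0$.

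| Vertex | Owner | Edges |
|---|---|---|
| $\hat\ell$, for each instruction $\ell$ | Adam | to $\ell$; to $r_1$ |
| $\ell$: increment $c_i$, go to $\ell'$ | Eve | to $\hat\ell'$, labelled $e_i-e_3$ |
| $\ell$: if $c_i=0$ go to $\ell'$, else decrement and go to $\ell''$ | Eve | to $z_\ell$; to $\hat\ell''$, labelled $e_3-e_i$ |
| $z_\ell$, which *tests* $i$ | Adam | to $\hat\ell'$; to $\chi_i$ |
| $\ell$: halt | Eve | to $r_1$ |
| $r_1$ | Eve | loop $e_1-e_3$; to $r_2$ |
| $r_2$ | Eve | loop $e_3-e_1$; to $r_3$ |
| $r_3$ | Eve | loop $e_3-e_2$; to $z_1$ |
| $z_1$, which tests $1$ | Adam | to $z_2$; to $\chi_1$ |
| $z_2$, which tests $2$ | Adam | to $\hat\ell_0$; to $\chi_2$ |
| $\chi_i$, for $i=1,2$ | Adam | loop $e_i-(1,1,1)$; to $r_1$ |

The initial vertex is $r_1$.

**Suppose $M$ halts.** Let $B$ be the maximum of $c_1+c_2$ on its run. Eve leaves $r_1,r_2,r_3$ as soon as $d_3,d_1,d_2$, respectively, is zero. At a conditional instruction on $c_i$ she goes to $z_\ell$ iff $d_i=0$.

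After each passage from $z_2$ to $\hat\ell_0$, the pair $(d_1,d_2)$ follows the run of $M$ until the play visits $r_1$ or some $\chi_i$. The sum $d_1+d_2+d_3$ increases only at an increment with $d_3=0$, and it then equals $c_1+c_2\le B$. So the deficits are bounded.

If the play passes through $r_1,r_2,r_3$ infinitely often, every deficit vanishes infinitely often. Otherwise it eventually stays in some $\chi_i$, entered with $d_i=0$, and all deficits become zero. Thus Eve wins $\mathrm{Rec}$. By Lemma 5 she wins $\mathrm{DirBnd}$, and hence $\mathrm{Bnd}$.

**Suppose the run of $M$ is unbounded.** Adam plays as follows.

- At a vertex testing $i$, he goes to $\chi_i$ iff $d_i>0$.
- At $\chi_i$, he loops iff $d_i>0$.
- At $\hat\ell$, he goes to $\ell$ iff $(\ell,d_1,d_2)$ occurs in the run of $M$.

Suppose some consistent play, starting from any vertex, is in $\mathrm{Rec}$. It never tests $i$ with $d_i>0$ and never uses the loop at $\chi_i$, because $d_i$ would then stay positive forever. So every label it uses has coordinate sum zero. Hence $d_1+d_2+d_3$ never decreases, and it increases whenever the truncation at zero takes effect. Since the sum is bounded, there is a time after which no truncation occurs.

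After that time the play cannot stay forever in some $r_j$, as a deficit would be unbounded. So it reaches a vertex $\hat\ell$. Either there, or after the ensuing passage through $r_1,\dots,z_2$, it is at a configuration of the run of $M$. With no truncations and no false zero claims, it follows that run forever. This contradicts boundedness.

So Eve wins $\mathrm{DirBnd}$ from no vertex, that is, $F(\emptyset)=\emptyset$. By Lemma 6, she wins $\mathrm{Bnd}$ from no vertex either. For $k>3$, add zero coordinates. ∎

In particular, no computable function of a three-dimensional game bounds the window length that Eve needs.

### Proof of Theorem 2(b)

After an initial edge of weight $-e_3$, Eve simulates $M$ with running total $(c_1,c_2,-c_1-c_2-1)$. An increment has weight $e_i-e_3$. Halting leads to a sink with a loop of weight $(1,1,1)$. At a conditional instruction on $c_i$, Eve chooses the branch. Unspecified weights are zero.

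- The decrement branch has weight $e_3-e_i$. Adam may then continue, or challenge by moving to a sink with loop $(1,1,1)-e_i$. Eve wins the challenge iff $c_i$ was positive.
- On the zero branch, Adam may continue, or challenge by an edge of weight $e_3$ to a vertex of Eve. That vertex has a loop $e_3-e_j$, where $\{i,j\}=\{1,2\}$, and an edge to a sink with loop $e_i$. Looping forever loses. Leaving after $m$ loops wins iff $c_i+c_j\le m\le c_j$. For nonnegative counters, Eve can therefore win the challenge iff $c_i=0$.

Thus Eve wins every challenge of a correct choice, and Adam wins by challenging her first incorrect choice. An infinite correct simulation keeps the third total negative. In both variants, Eve wins iff $M$ halts. ∎

## 4. Value functions of games on a line

### 4.1 Definitions

Write $\overline{\mathbb Z}=\mathbb Z\cup\{\pm\infty\}$. All intervals are intervals of integers.

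A *line game* has finitely many states. Each belongs to Eve, belongs to Adam, or is terminal.

- A nonterminal state $q$ has a priority and a finite nonempty set of moves $(q,d,c,q')$, with $d\in\{-1,0,1\}$ and weight $c\in\mathbb Z$. Such a move leads from position $(q,x)$ to $(q',x+d)$, for every $x\in\mathbb Z$.
- A terminal state $q$ has a payoff function $h_q:\mathbb Z\to\overline{\mathbb Z}$.

A play ending at $(q,x)$ pays Eve its total weight plus $h_q(x)$. An infinite play pays $+\infty$ if it satisfies the parity condition, and $-\infty$ otherwise.

By determinacy, every position $z$ has a value $f(z)\in\overline{\mathbb Z}$. Eve can ensure at least any integer $t\le f(z)$, and Adam at most any integer $t\ge f(z)$. We use three facts.

- **(V1)** At a nonterminal position, $f(z)$ is the maximum (for Eve) or minimum (for Adam) of $c+f(z')$ over its moves.
- **(V2)** Values are monotone in the terminal payoffs. Adding an integer to all terminal payoffs adds it to all values.
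- **(V3)** Values do not change if some positions are made terminal, with their values as payoffs.

To see (V3), suppose a strategy of Eve ensures $t$ and a consistent play reaches $z'$ with total weight $c$. Then $c+f(z')\ge t$. The argument for Adam is symmetric.

A *system* is a line game without terminal states. Let $I=[l,r]$ be finite, and put $\partial I=\{l,r\}$. A *solution on $I$* is a function $f:Q\times I\to\overline{\mathbb Z}$ that equals the value of the game stopped on $Q\times\partial I$ with payoff $f$. Translates of solutions are solutions. By (V3), so are restrictions to subintervals.

*Blocking by $p$* regards $(q,kp+j)$, for $0\le j<p$, as the position $((q,j),k)$ of a game with $p$ times as many states. It preserves weights and values. By (V3), a solution on $I$ gives a solution on any interval of blocks contained in $I$.

A function $\varphi:I\to\overline{\mathbb Z}$ on a finite or infinite interval is *$K$-tame* if there are a period $1\le p\le K$ and a partition of $I$ into at most $K$ intervals with the following property. For each part $J$ and residue class modulo $p$, there is an integer $\delta$ with $|\delta|\le K$ such that
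$$\varphi(x+p)=\varphi(x)+\delta\quad\text{for all $x$ in that class with }x,x+p\in J .$$

**Proposition 7.** There is a computable function $K(n,W)$ with the following property. If $f$ is a solution of a system with $n$ states and weights in $[-W,W]$, then every $f(q,\cdot)$ is $K(n,W)$-tame.

The bound depends neither on the interval nor on the boundary payoffs. The rest of this section proves it. We maintain an upper bound on the slopes of $f$, remove the states that attain it, and lower the bound. *Bounded* will mean bounded by a computable function of the original $n$ and $W$.

### 4.2 Coupling two solutions

A move of weight $c$ from an interior position $z$ to $z'$ is *$f$-tight* if $f(z)$ is finite and $f(z)=c+f(z')$.

**Lemma 8.** Let $f,g$ be solutions on $I$. Let $Z$ be a set of positions on which both are finite, closed under $f$-tight moves and under $g$-tight moves. If $z$ maximises $g-f$ on $Z$, then some path from $z$ to $Q\times\partial I$ uses only moves that are tight for both.

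*Proof.* Put $\delta=g(z)-f(z)$. From $z$, let Eve ensure at least $g(z)$ in the game for $g$, and let Adam ensure at most $f(z)$ in the game for $f$. Play these two strategies against each other.

Suppose the moves so far are tight for both and lead to an interior position $z'$. Then $z'\in Z$ and $g(z')-f(z')=\delta$. Let the next move have weight $c$ and target $z''$.

If the move is Eve's, it is $g$-tight, since otherwise Adam could hold her below $g(z)$. So $z''\in Z$, and by (V1)
$$f(z')\ge c+f(z'')\ge c+g(z'')-\delta=f(z').$$
If it is Adam's, it is likewise $f$-tight, so $z''\in Z$ and
$$g(z')\le c+g(z'')\le c+f(z'')+\delta=g(z').$$
In either case the move is tight for both.

The play cannot be infinite. Its payoff would be the same infinite number in both games, yet at least $g(z)$ and at most $f(z)$. ∎

**Lemma 9.** For a solution $f$ on $[l,r]$, there are bounded integers $1\le p\le C$ and $\Lambda$ such that
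$$f(q,x)-\Lambda\le f(q,x+p)\le f(q,x)+\Lambda\qquad\text{for all $q$ and }l+C\le x\le r-C.$$

*Proof.* Put $C=(2n+2)^{2n}$ and $\Lambda=2n(C+1)W$. We may assume $r-l\ge 2C$. Let $J$ be either $[l,l+C]$ or $[r-C,r]$.

Apply Lemma 8 on $J$ with $g=f$ and $Z$ the positions of finite value, and remove cycles from the path. This shows that each finite value on $J$ is within $\Lambda/2$ of the value at one of the $2n$ boundary positions of $J$. Label each position over $J$ by such a boundary position, or by its value if that is infinite.

By the pigeonhole principle there are $0\le i<j\le C$ such that columns $l+i$ and $l+j$ have the same labels, and so do columns $r-C+i$ and $r-C+j$. Put $p=j-i$. The required inequalities hold at both ends of $[l+i,r-C+i]$. By (V2), applied to the solutions $f$ and $f(\cdot,\cdot+p)$, they hold throughout that interval. ∎

Discard boundedly many points at both ends and block by $p$. It suffices to prove tameness after these operations. We again write $n$ for the number of states.

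**From now on each $f(q,\cdot)$ is either an infinite constant, or is finite with $|f(q,x+1)-f(q,x)|\le\Lambda$.** Only the finite states need further work.

### 4.3 Rises

Let $I=[l,r]$ be a subinterval of the domain. A set $A$ of finite states is *closed on $I$* if every move from $A$ that is $f$-tight at some interior point of $I$ leads to $A$. The set of all finite states is closed, and closedness passes to subintervals.

Fix such a set $A$ and a rational slope $s=a/b$, with $b\ge1$. A *segment* is a pair $(q,[x,x'])$ with $q\in A$ and $x\le x'$ in $I$. Its *length* is $x'-x$, and its *$s$-rise* is
$$f(q,x')-f(q,x)-s(x'-x)\in\tfrac1b\mathbb Z .$$
Let $\rho_s(A,I)$ be the largest $s$-rise, or $0$ if there is no segment. A segment *touches the boundary* if it has an endpoint in $\partial I$.

Write $(q,[x,x'])\leadsto(q',[x+d,x'+d])$ if some move $(q,d,c,q')$ is $f$-tight at both $x$ and $x'$. This relation preserves length and rise. Lemma 8, applied to $f$ and $f(\cdot,\cdot+L)$ on $[l,r-L]$ with $Z=A\times[l,r-L]$, gives:

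> **(★)** If a segment has the largest rise among the segments of its length, then a $\leadsto$-chain leads from it to a segment that touches the boundary.

**Lemma 10.** If $\rho_s(A,I)>n(\Lambda+|s|)$, then $\rho_s(A,[l+n,r-n])\le\rho_s(A,I)-1/b$.

*Proof.* Put $\rho=\rho_s(A,I)$. A *core* is a segment of rise $\rho$ with no proper subsegment, on the same state, of rise $\rho$. Every core has length greater than $n$.

Two cores on the same state whose intervals meet are equal. Indeed, the rises of their union and intersection add up to $2\rho$, so both rises equal $\rho$.

For cores, write $P\to P'$ if $P\leadsto\sigma$ for some segment $\sigma$ containing $P'$. Fix a core $P_0$, and choose a core $P$ of least length among those reachable from $P_0$. The chain given by (★) from $P$ consists of cores, since its first non-core would contain a shorter reachable core. So some reachable core touches the boundary.

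Take a shortest path $P_0\to\dots\to P_k$ to such a core. For $i<j$, the interval of $P_j$ lies in a translate of the interval of $P_i$ by at most $j-i$. If $k\ge n$, two of $P_0,\dots,P_n$ have the same state. Their lengths exceed $n$, so their intervals meet and they are equal. This contradicts the choice of the path.

Hence $k<n$, and $P_0$ contains a point at distance less than $n$ from $\partial I$. Thus $[l+n,r-n]$ contains no core, and so no segment of rise $\rho$. ∎

**Lemma 11 (rounding the slope).** Let $A$ be closed on $I$, with $\rho_{s'}(A,I)\le R$. From $n,\Lambda,s',R$ one can compute a number $R'$ and a fraction $s\le s'$ with denominator at most $2n$ such that $\rho_s(A,I)\le R'$.

*Proof.* Write $s'=a'/b'$ in lowest terms, and suppose $b'>2n$. It suffices to find a smaller slope with a smaller denominator and a computable bound on its rises, and then to iterate.

Choose $1\le b<b'$ and $a$ with $a'b-ab'=1$. Put $s=a/b$ and $\varepsilon=s'-s=1/(bb')$, so that $2n\varepsilon<1/b$. Choose an integer $k$ with
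$$k/b>2(R+\varepsilon kn).$$
Put $I_j=[l+jn,r-jn]$. A segment of length $L$ has $s$-rise at most $R+\varepsilon L$. Splitting segments at the ends of $I_k$ gives
$$\rho_s(A,I)\le\rho_s(A,I_k)+2(R+\varepsilon kn),\tag{1}$$
and this also holds if $I_k$ is empty.

If $\rho_s(A,I_k)>n(\Lambda+|s|)$, then Lemma 10 applies to each of $I_0,\dots,I_{k-1}$. It gives $\rho_s(A,I_k)\le\rho_s(A,I)-k/b$, contradicting (1). So $\rho_s(A,I_k)\le n(\Lambda+|s|)$, and (1) bounds $\rho_s(A,I)$. ∎

### 4.4 Removing the steepest states

**Lemma 12.** Let $A$ be closed on $I$, let $s=a/b$, and suppose $\rho_s(A,I)\le R$ for an integer $R$. From $n,W,\Lambda,s,R$ one can compute $K$ such that $I$ has a partition into at most $K$ intervals with the following property. For each part $J$ there are a set $A'\subseteq A$, closed on $J$, and an integer $1\le m\le K$ such that:

1. $f(q,\cdot)$ is $K$-tame on $J$ for every $q\in A\setminus A'$;
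2. $\rho_{s'}(A',J)\le K$, where $s'=s-1/(bm)$.

*Proof.* A singleton is always an acceptable part, with $A'=\emptyset$. Put
$$g(q,x)=f(q,x)-sx,\qquad \Gamma=\Lambda+|s|,\qquad \omega=W+|s|.$$
A unit change of $x$ changes $g$ by at most $\Gamma$. An $f$-tight move changes $g$ by at most $\omega$.

**Step 1: monotonicity.** For a number $C\le r-l$ and $0\le i\le C$, let $v_i$ be the vector with entries
$$R+g(q,l)-g(q,l+i),\qquad R+g(q,r-C)-g(q,r-C+i)\qquad(q\in A).$$
These lie in $\frac1b\mathbb Z\cap[0,R+i\Gamma]$.

Consider all sequences obeying these bounds that have no $i<j$ with $v_i\le v_j$. They form a finitely branching tree, which has no infinite branch by Dickson's lemma. The tree is therefore finite, and exploring it yields a $C$ for which such a pair $i<j\le C$ must exist. If $r-l<C$, split $I$ into singletons and stop.

Otherwise take such a pair, and put $p=j-i$ and $I^*=[l+i,r-C+j]$. The segments of length $p$ in $I^*$ that touch its boundary have rise at most $0$. By (★), so do all segments of length $p$ in $I^*$.

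A *track* is a state of $A$ together with a residue class modulo $p$. There are at most $m:=np$ tracks, and $g$ is nonincreasing along each of them in $I^*$.

**Step 2: long plateaus.** A *plateau* is a segment in $I^*$ with rise $0$ and length divisible by $p$. Its endpoints lie on one track, and their common $g$-value is its *level*. Each plateau lies in a unique maximal plateau of its track. Distinct maximal plateaus of a track have disjoint intervals.

Let $H=g(A\times\partial I^*)$, a set of at most $2n$ numbers. We claim:

> Every plateau of length at least $m$ has its level within $R_1:=m\omega$ of $H$.

It suffices to treat a maximal plateau $P_0$. For maximal plateaus, write $P\to P'$ if $P\leadsto\sigma$ and $P'$ is the maximal plateau containing $\sigma$ on its track. Choose a longest $P$ reachable from $P_0$. Property (★) applies to $P$. The resulting chain consists of maximal plateaus, since its first nonmaximal member would extend to a longer reachable one. So some reachable maximal plateau touches the boundary, and its level is in $H$.

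Take a shortest path $P_0\to\dots\to P_k$ to such a plateau. For $i<j$, the interval of $P_j$ contains a translate of the interval of $P_i$ by at most $j-i$. In particular all lengths are at least $m$. If $k\ge m$, two of $P_0,\dots,P_m$ share a track, so their intervals meet and they are equal. Hence $k<m$. Each step changes the level by at most $\omega$, which proves the claim.

**Step 3: the partition.** Put $\theta=p\Gamma+\omega$ and $R_2=R_1+n\theta$. Call a number *near* if it is within $R_2$ of $H$. Call $x\in I^*$ a *cut* if $x+p\in I^*$ and, for some $q\in A$, the values $g(q,x)$ and $g(q,x+p)$ differ and at least one is near.

There are at most $2n(2bR_2+1)$ near numbers in $\frac1b\mathbb Z$. Each track enters and leaves each of them at most once. So there are at most $4mn(2bR_2+1)$ cuts.

Make the cuts and the points outside $I^*$ singletons. Do the same with the points of any maximal cut-free interval that has fewer than $p$ points. The remaining maximal cut-free intervals are the other parts. Let $J$ be one of them. A track with a near value in $J$ is constant on $J$.

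For $q\in A$, let $\Delta(q)$ be the distance between the sets $g(q,J)$ and $H$. Some $p$ consecutive points of $J$ include a point attaining that distance. Therefore:

> **(2)** If $\Delta(q)\le R_2-p\Gamma$, then every track of $q$ is constant on $J$, and every value in $g(q,J)$ is within $\Delta(q)+p\Gamma$ of $H$.

Form a graph on $A$, with an arc from $q$ to $q'$ if some move from $q$ to $q'$ is $f$-tight at an interior point of $J$. For such an arc, (2) gives $\Delta(q)\le\Delta(q')+\theta$ whenever $\Delta(q')\le R_2-p\Gamma$.

Let $A'$ consist of the states from which no state with $\Delta\le R_1$ is reachable, allowing paths of length zero. Then $A'$ is closed on $J$.

For $q\in A\setminus A'$, induction along a path of at most $n-1$ arcs gives
$$\Delta(q)\le R_1+(n-1)\theta\le R_2-p\Gamma.$$
By (2), $f(q,x+p)=f(q,x)+sp$ whenever $x,x+p\in J$. This proves the first assertion.

For $q\in A'$ we have $\Delta(q)>R_1$. By Steps 1 and 2, each of its segments of length $m$ in $J$ has $s$-rise at most $-1/b$, and hence $s'$-rise at most $0$. So $\rho_{s'}(A',J)\le m(\Lambda+|s'|)$. This proves the second assertion. ∎

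*Proof of Proposition 7.* Start with the set $A$ of all finite states and with $s=\Lambda$, so that $\rho_s(A,I)=0$. Apply Lemma 12. On each part $J$, apply Lemma 11 to $A'$ and $s'$, and repeat with the resulting slope.

Each round replaces $s$ by a strictly smaller fraction with denominator at most $2n$, so $s$ drops by at least $1/(4n^2)$. After boundedly many rounds, $s\le-\Lambda-1$. By induction on the rounds, the number of parts and all constants remain bounded.

At that point a segment of length $L$ has $s$-rise at least $L$. So every part whose remaining set of states is nonempty has bounded length, and we split it into singletons.

Every state is now tame, with a bounded constant, on each of boundedly many intervals. Take a common multiple of the periods and undo the blocking. ∎

## 5. Presburger definability

**Lemma 13.** Given $K$ and the states and moves of a line game, one can compute $K'\ge K$ such that, whenever all terminal payoffs are $K$-tame, every $f(q,\cdot)$ is $K'$-tame on $\mathbb Z$.

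*Proof.* Take a common refinement of the partitions of the terminal payoffs, and block by $K!$. Set aside the blocks that straddle two parts. On each remaining interval of blocks, every terminal state satisfies $h_q(x+1)=h_q(x)+\delta_q$ with $|\delta_q|\le K\cdot K!$.

On such an interval, replace each terminal state $q$ by a state with the single move $(q,+1,-\delta_q,q)$. If play is stopped at a right endpoint $r$, this state yields $h_q(r)-\delta_q(r-x)=h_q(x)$. Together with (V3), this shows that $f$ is a solution of the resulting system on every finite subinterval. Proposition 7 gives one tameness constant for all of them.

The same constant works on an infinite interval. A witness of tameness consists of the period, the increments and a nondecreasing assignment of part numbers to points. Each finite interval has finitely many witnesses, and witnesses restrict to subintervals, so König's lemma applies.

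Finally, combine the intervals and undo the blocking. ∎

For fixed $K$, a $K$-tame function $\varphi$ on $\mathbb Z$ has a *code*, which is an integer tuple of fixed length. It lists the period $p$ and the endpoints of the parts. For each part and residue, it also gives either an infinite value or integers $\gamma,\delta$ with $\varphi(x)=\gamma+\delta\lfloor x/p\rfloor$.

Since $p$ and $\delta$ range over finite sets, "$\varphi(x)\ge t$" is a Presburger formula in $x$, $t$ and the code. Validity of a code and pointwise comparison of coded functions are also Presburger-definable.

**Proposition 14.** Given $K$, a line game with unspecified terminal payoffs, and a state $q$, one can compute a Presburger formula expressing "$f(q,x)\ge t$" in terms of $x$, $t$ and the codes of $K$-tame terminal payoffs.

*Proof.* We use induction on the number of nonterminal states, for all $K$ simultaneously. The case of no such states is immediate.

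Let $u$ be a nonterminal state of largest priority. For $\eta:\mathbb Z\to\overline{\mathbb Z}$, let $f_\eta$ be the value when $u$ is made terminal with payoff $\eta$. Let $\Phi(\eta)(x)$ be the maximum or minimum, according to the owner of $u$, of $c+f_\eta(q',x+d)$ over the moves $(u,d,c,q')$.

Put $\eta^*=f(u,\cdot)$. By (V3) and (V1), $f_{\eta^*}=f$ and $\Phi(\eta^*)=\eta^*$. By Lemma 13, $\eta^*$ is $K'$-tame.

Suppose the priority of $u$ is even. We claim that $\eta\le\Phi(\eta)$ implies $\eta\le\eta^*$. Start at $(u,x)$, and fix an integer $t\le\eta(x)$. At each visit to a position $(u,x')$, Eve maintains
$$\text{accumulated weight}+\eta(x')\ge t.$$
Since $\eta\le\Phi(\eta)$, she can ensure that after the next move the accumulated weight plus $f_\eta$ is at least $t$. She then follows a strategy that secures the remaining amount in the modified game, until the play returns to $u$. If there are finitely many returns, the payoff is at least $t$. If there are infinitely many, it is $+\infty$. This proves the claim.

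With (V2), it follows that
$$f(q,x)\ge t\iff\text{some $K'$-tame $\eta$ satisfies }\eta\le\Phi(\eta)\text{ and }f_\eta(q,x)\ge t.$$

If the priority is odd, the symmetric argument for Adam shows that $\eta\ge\Phi(\eta)$ implies $\eta\ge\eta^*$. Hence
$$f(q,x)\ge t\iff\text{every $K'$-tame $\eta$ with }\eta\ge\Phi(\eta)\text{ satisfies }f_\eta(q,x)\ge t.$$

By the induction hypothesis for $K'$, both right-hand sides are computable Presburger formulas, quantifying over the code of $\eta$. ∎

*Proof of Theorem 3.* We build a line game in which the changes of $y$ are the weights. The owner of a state may resign, which leads to a terminal state with the losing infinite payoff, or may propose any transition. The opponent accepts the proposal or challenges one atom of its guard.

An accepted transition is carried out by a chain of moves. All new nonterminal states have the least priority. A challenge leads to a terminal state with the following payoff.

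- For an atom on $x$: $+\infty$ where the challenge is resolved in Eve's favour, and $-\infty$ elsewhere.
- For Eve's atom $y\ge a$: the constant $-a$.
- For Adam's atom $y\le a$: the constant $-a-1$.

Given the initial value of $y$, declare Eve the winner if that value plus the payoff is nonnegative. Then the proposer wins a challenge exactly when the atom is true. The winner of the semi-monotone game wins the new game by following a winning strategy and challenging exactly the false guards.

So Eve wins from $(q,x,y)$ iff $f(q,x)\ge-y$. The terminal payoffs are $2$-tame, with codes affine in $\bar a$, and Proposition 14 applies. ∎

## 6. Dimension two

### Proof of Theorem 1(a)

By Lemmas 5 and 6, it suffices to decide whether Eve wins $\mathrm{Rec}_B$ from a vertex $v_0$ for some $B$.

Theorem 3 does not allow the counter $y$ to be truncated. Following [4], we therefore cut plays where a window of the second dimension closes, and treat each piece as one step.

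**A game with explicit closings.** Fix $B\ge0$. The game $\mathcal R_B$ has configurations $(v,x,y)$, and one step proceeds as follows.

1. The owner of $v$ chooses an edge, of weight $(w_1,w_2)$ say. Set $x:=\max(0,x-w_1)$ and $y:=y+w_2$.
2. Eve loses at once if $x>B$ or $y<-B$.
3. Adam may *close*. If he declines and $y\ge0$, Eve may close. Closing sets $y:=0$.

Eve wins an infinite play if there are infinitely many closings and $x=0$ after infinitely many steps.

We claim that Eve wins $\mathrm{Rec}_B$ from $v_0$ iff she wins $\mathcal R_B$ from $(v_0,0,0)$.

In every play from $(v_0,0,0)$, induction gives $x=d_1$ and $y\ge-d_2$. So a strategy winning $\mathrm{Rec}_B$ wins $\mathcal R_B$ if Eve closes whenever $d_2=0$.

Conversely, Eve can use a winning strategy for $\mathcal R_B$ while pretending that Adam closes exactly when $y\ge0$. Then $y=-d_2$ after every step, and the closings are exactly the steps after which $d_2=0$. This strategy wins $\mathrm{Rec}_B$.

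**Rounds as single steps.** A *round* runs from a configuration $(v,x,0)$ to the next closing. It is *marked* if $x=0$ after one of its steps.

For $Z,X\subseteq V\times[0,B]$, let $\mathrm{End}_B(Z,X)$ be the set of pairs in $V\times[0,B]$ from which Eve can force the round to end, without her losing, in one of two ways:

- it ends at a pair in $X$; or
- it is marked and ends at a pair in $Z$.

This operator is monotone in both arguments. The set $U$ of pairs $(v,x)$ such that Eve wins $\mathcal R_B$ from $(v,x,0)$ is given by the usual Büchi fixed point
$$U=\nu Z.\,\mu X.\,\mathrm{End}_B(Z,X).\tag{3}$$

Indeed, suppose $Z=\mu X.\mathrm{End}_B(Z,X)$. From $Z$, Eve can make each round either lower the stage in this least fixed point, or be marked and end in $Z$. So $Z\subseteq U$.

Conversely, let $Y=\mu X.\mathrm{End}_B(U,X)$. From a pair outside $Y=\mathrm{End}_B(U,Y)$, Adam can ensure that a completed round ends outside $Y$, and also outside $U$ if it is marked. By repeating this, he either reaches a pair outside $U$ or prevents any marked round from being completed. He wins in both cases. So $U\subseteq Y$, which makes $U$ a post-fixed point and proves (3).

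**Thresholds.** A *threshold set* is a set $\{(v,x):0\le x\le t_v\}$ with $t\in[-1,B]^V$. If $Z$ and $X$ are threshold sets, so is $\mathrm{End}_B(Z,X)$. To see this, let Eve copy her strategy when starting with a smaller $x$. The values of $y$ are unchanged and the values of $x$ are no larger, so marked rounds stay marked.

The fixed points in (3) are reached by finite iteration from the empty and full sets. They can therefore be computed among threshold sets.

**Quantifying over $B$.** The one-round game that defines $\mathrm{End}_B(Z,X)$ is semi-monotone, with parameters $B$ and the threshold vectors $t^Z,t^X$:

- The mark is stored in the state.
- The update of $x$ uses a transition guarded by $x\ge w_1$, and transitions guarded by $x=j$ for $0\le j<w_1$.
- Adam has transitions guarded by $x\ge B+1$ and by $y\le-B-1$ to a state where Eve is stuck.
- Adam's closing is unguarded, and Eve's is guarded by $y\ge0$.
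- After a closing at $v$, Eve must move to a state where Adam is stuck. She may use the guard $x\le t^X_v$ or, if the round is marked, the guard $x\le t^Z_v$.
- All priorities are odd.

By Theorem 3, the relation $\mathrm{End}_B(Z,X)=Y$ is effectively Presburger-definable in $B,t^Z,t^X,t^Y$. Inclusion of threshold sets is the componentwise order. Being a least or greatest fixed point is first-order expressible in that order.

We thus obtain from (3) a Presburger formula $\psi(B)$ stating that $(v_0,0)\in U$. Eve wins $\mathrm{DirBnd}$ from $v_0$ iff the sentence $\exists B\ge0\ \psi(B)$ is true, and this is decidable. ∎

### Proof of Theorem 2(a)

Let $x$ and $y$ be the two running totals. After each edge, let Eve announce any subset of the facts $x\ge0$ and $y\ge0$, using guarded transitions.

For the $\limsup$ variant, require each announcement infinitely often. For the $\liminf$ variant, require each after all but finitely many edges. The totals are integers, and it is optimal for Eve to announce every true fact, so this game has the same winner as the total-payoff game.

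Both requirements are $\omega$-regular. The product with a deterministic parity automaton is a semi-monotone game, and Theorem 3 applies. ∎

### A further consequence

**Corollary 15.** One-dimensional energy parity games on one-counter automata have effectively semilinear winning regions. Fair simulation of a Büchi one-counter automaton by a Büchi one-counter net is effectively semilinear. Both problems are decidable.

*Proof.* Let $x$ be the counter of the automaton. In the first problem, $y$ is the energy, and Eve must pass the guard $y\ge0$ after each move. In the second, $y$ is the counter of the net, which Eve controls, and its decrements are guarded by $y\ge1$. Her condition "if Adam's run is accepting, so is Eve's" is $\omega$-regular. Theorem 3 applies in both cases. ∎
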